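# A short proof of the hitting-time theorem for the integral homology of random complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Łuczak and Peled proved that, in the random 2-complex process, the first integral homology group vanishes at the moment when the last edge is covered by a triangle. We give a short, self-contained proof. It works directly over $\mathbb Z$ and consists of one elementary sampling lemma, applied twice, followed by a majority vote. The same argument proves the theorem of Newman and Paquette in every dimension.

## 1. Introduction

Fix $d\ge2$. The *random $d$-complex process* starts with the complete $(d-1)$-dimensional complex on $[n]=\{1,\dots,n\}$ and adds the $d$-faces one at a time, in uniformly random order. A $(d-1)$-face is *covered* if it lies in a $d$-face that has been added. In the related model $Y_d(n,p)$, each $d$-face is present independently with probability $p$. We write *a.a.s.* for "with probability tending to 1 as $n\to\infty$".

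**Theorem 1 (Łuczak–Peled [ŁP]).** *In the random 2-complex process, a.a.s. the first step at which $H_1(Y;\mathbb Z)=0$ is the first step at which every edge is covered.*

### Previous results

Linial and Meshulam [LM] showed that $2\ln n/n$ is the sharp threshold for the vanishing of $H_1(Y_2(n,p);\mathbb F_2)$. Meshulam and Wallach [MW] extended this to all dimensions and all fixed finite coefficient groups. Kahle and Pittel [KP] proved Theorem 1 with $\mathbb F_2$ in place of $\mathbb Z$. Hoffman, Kahle and Paquette [HKP] showed that $H_{d-1}(Y_d(n,p);\mathbb Z)=0$ a.a.s. when $p\ge80d\ln n/n$.

We know of two proofs of Theorem 1.

* Łuczak and Peled [ŁP] use Kalai's torsion bound [K] and a union bound over $\exp(O(n^2))$ primes to show that, over each relevant field, most triangles have null-homologous boundary. They then analyse all "shady partitions" of the triangles simultaneously. This takes a giant-component estimate for all large induced subgraphs of vertex links, and three enumerations of possible graphs of bad edges.
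* Newman and Paquette [NP] prove the theorem for every $d\ge2$. They combine a local torsion bound and a union bound over primes with the coisoperimetric inequality and the cocycle-counting method of [MW]. Large and small cocycles need separate arguments.

### What is new

The contribution of this paper is a simpler proof of Theorem 1, given in full in Sections 2 and 3. It uses no reduction to fields, torsion bound or giant component, and it does not enumerate cocycles or their supports. It relies only on the definition of homology and elementary probability.

The idea is to work inside the group $H_1(Y;\mathbb Z)$ itself. Early in the process, each edge acquires a well-defined "majority class" in this group, and these classes generate the group. After that, almost any single triangle on an edge kills the class of that edge. The enumerations in the earlier proofs are thereby replaced by a union bound over pairs of edges.

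Section 4, which is not needed for Theorem 1, runs the same argument in every dimension.

**Theorem 2.** *Fix $d\ge2$.*

*(a) In the random $d$-complex process, a.a.s. the first step at which $H_{d-1}(Y;\mathbb Z)=0$ is the first step at which every $(d-1)$-face is covered.*

*(b) If $c>(d+1)/2$ is fixed and $p\ge c\ln n/n$, then a.a.s. $H_{d-1}(Y_d(n,p);\mathbb Z)$ is free abelian, of rank equal to the number of uncovered $(d-1)$-faces.*

Part (a) is the main theorem of [NP]. The arXiv version of [NP] proves the conclusion of (b) at $p=c\ln n/n$ for $c>d-\frac12$. The range of $c$ above is the same for $d=2$ and wider for $d\ge3$.

### Sources of ideas

Exposing the faces in rounds, and using the fact that few of them can change the homology, goes back to [HKP]. From [ŁP] we keep the plan of passing from most triangles to every vertex, and then to a matching of exceptional edges. Averaging over the apex of a cone is standard; see [MW]. The sampling lemma combines the classical count of distinct subset sums (used for integer cones in [ES]) with the sample-compression argument of [LW]. The majority vote is modelled on the self-correction argument of [BLR].

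## 2. A sampling lemma

The lemma says that a random sample from a family of short sums generates most of the family, provided the sample is much larger than the number of available summands.

**Lemma 3.** *Let $r,k\ge1$, and let $g_1,\dots,g_k$ be elements of an abelian group. Let $(a_t)_{t\in T}$ be a finite family in which each $a_t$ is a sum of at most $r$ terms of the form $\pm g_i$. For $S\subseteq T$, let $\langle S\rangle$ be the subgroup generated by $\{a_t:t\in S\}$.*

*Let $R\subseteq T$ contain each index independently with probability $p$, and let $0<\varepsilon<1$. Then*
$$
\Pr\big[\,a_t\notin\langle R\rangle\text{ for more than }\varepsilon|T|\text{ indices }t\,\big]\ \le\ (2/\varepsilon)^{(r+1)k}\,e^{-\varepsilon p|T|/2}.
$$

*Proof.* Let $S\subseteq R$ be inclusion-minimal with $\langle S\rangle=\langle R\rangle$, and put $m=|S|$. We first show that $m\le K:=(r+1)k$.

The $2^m$ subset sums of $(a_t)_{t\in S}$ are distinct, since an equality between two of them would express some $a_t$ in terms of the others. Suppose that $\pm g_i$ occurs $m_i$ times in total in the expressions for these $m$ elements, so that $\sum_i m_i\le rm$. The coefficient of $g_i$ in a subset sum then takes at most $m_i+1$ values. By the AM–GM inequality,
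$$
2^m\le\prod_{i=1}^k(m_i+1)\le(1+rm/k)^k .
$$
So $u=m/k$ satisfies $2^u\le1+ru$. The convex function $2^u-1-ru$ is zero at $u=0$ and positive at $u=r+1$. Hence $m\le K$.

Now put $\mu=p|T|$ and $B(S)=\{t\in T:a_t\notin\langle S\rangle\}$. If the event in the lemma occurs, then some set $S$ with $|S|\le K$ and $|B(S)|>\varepsilon|T|$ satisfies
$$
S\subseteq R\quad\text{and}\quad B(S)\cap R=\emptyset .
$$
For a fixed such $S$ this has probability $p^{|S|}(1-p)^{|B(S)|}\le p^{|S|}e^{-\varepsilon\mu}$. Summing over $S$ gives at most
$$
e^{-\varepsilon\mu}\sum_{m=0}^{K}\frac{\mu^m}{m!}
\ \le\ e^{-\varepsilon\mu}\,(2/\varepsilon)^K\sum_{m\ge0}\frac{(\varepsilon\mu/2)^m}{m!}
\ =\ (2/\varepsilon)^Ke^{-\varepsilon\mu/2}.\qquad\square
$$

## 3. Proof of Theorem 1

**Continuous time.** Give each of the $\binom n3$ triangles an independent Poisson clock of rate $(\ln n)/n$, and add the triangle when its clock first rings. The triangles arrive in uniformly random order, so this is the process of Theorem 1.

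In a time interval of fixed length $\ell$, each triangle rings with probability $1-n^{-\ell/n}\sim\ell\ln n/n$, independently of the other triangles and of the past. In particular,
$$
\Pr[\text{none of $b$ given triangles rings in the interval}]=n^{-\ell b/n}.\tag{1}
$$

**Triangle classes.** Let $H(s)$ be the first integral homology group of the complex at time $s$. For $s'>s$, the group $H(s')$ is a quotient of $H(s)$. We use the same name for an element and for its later images. An equation that holds at some time therefore holds at all later times.

For $x,y,z\in[n]$, let $[xyz]$ be the class of the cycle $xy+yz+zx$, where $yx=-xy$ and $xx=0$. These classes generate $H(s)$. The symbol $[xyz]$ changes sign when two entries are swapped. It is zero if two entries coincide, or if the triangle $xyz$ has been added. Expanding both sides shows that, for all $x,y,z,w\in[n]$,
$$
[xyz]=[xyw]+[yzw]+[zxw].\tag{2}
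$$

Set $\varepsilon=0.01$. Pairs and triples of vertices below are ordered. Whenever we expose a new time interval, we condition on the past and assume that the conclusions of the earlier steps hold. All estimates are uniform over such pasts.

**Step 1.** *A.a.s., at time $0.1$, we have $[xyz]=0$ for all but at most $\varepsilon n^3$ triples $(x,y,z)$.*

Apply Lemma 3 in the group $H(0)$. Let $T$ be the set of all triangles, let $a_t$ be the class of $t$ with either orientation, and let $R$ be the set of triangles that ring in $(0,0.1]$. By (2) with $w=1$, each $a_t$ is a sum of three of the $k=n^2$ elements $[xy1]$.

Since $p|T|=\Theta(n^2\ln n)$, the bound in the lemma is $\exp(O(n^2)-\Omega(n^2\ln n))=o(1)$. Every element of $\langle R\rangle$ is zero at time $0.1$. So a.a.s. at most $6\varepsilon|T|\le\varepsilon n^3$ triples have nonzero class.

**Step 2.** *A.a.s., at time $0.2$, every vertex $x$ satisfies $[xyz]=0$ for all but at most $2\varepsilon n^2$ pairs $(y,z)$.*

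By Step 1 and averaging, there is a vertex $w$ such that $[yzw]=0$ in $H(0.1)$ for all but at most $\varepsilon n^2$ pairs $(y,z)$. Fix $x$, and let $T$ be the set of triangles $xyz$ through $x$ for which $[yzw]=0$ in $H(0.1)$. For these triangles, (2) reads
$$
[xyz]=[xyw]-[xzw].
$$
The right-hand side involves only the $k=n$ elements $[xvw]$, $v\in[n]$.

Apply Lemma 3 in $H(0.1)$, with $R$ the set of triangles of $T$ that ring in $(0.1,0.2]$. Now $p|T|=\Theta(n\ln n)$, so the failure probability is $\exp(O(n)-\Omega(n\ln n))=o(1/n)$. Outside this event, at most $\varepsilon n^2+2\varepsilon|T|\le2\varepsilon n^2$ pairs $(y,z)$ have $[xyz]\ne0$ at time $0.2$. A union bound over $x$ completes the step.

**Step 3.** *There are elements $\varphi(xy)=-\varphi(yx)$ of $H(0.2)$, one for each oriented edge, such that for each edge $xy$,*
$$
[xyz]=\varphi(xy)\quad\text{for all but at most }4\varepsilon n\text{ vertices }z.\tag{3}
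$$
*Moreover, every triangle $xyz$, added or not, satisfies*
$$
[xyz]=\varphi(xy)+\varphi(yz)+\varphi(zx).\tag{4}
$$

Fix an edge $xy$. By (2),
$$
[xyz]-[xyw]=[yzw]-[xzw].
$$
By Step 2, applied to $y$ and to $x$, the right-hand side is zero for all but at most $4\varepsilon n^2$ pairs $(z,w)$. So for some $w$ it is zero for all but at most $4\varepsilon n$ vertices $z$. Thus $z\mapsto[xyz]$ has a majority value, which we call $\varphi(xy)$. It satisfies (3), and $\varphi(yx)=-\varphi(xy)$.

Call $z$ *typical* for $xy$ if $[xyz]=\varphi(xy)$ in $H(0.2)$. Since $12\varepsilon<1$, for any triangle $xyz$ some $w\in[n]$ is typical for all three of its edges. For this $w$, equation (2) becomes (4).

**Step 4.** *Call an edge $xy$ alive at time $s\ge0.2$ if $\varphi(xy)\ne0$ in $H(s)$. A.a.s., at time $1.8$, no two alive edges share a vertex.*

An edge $xy$ is no longer alive once a triangle $xyz$ with $z$ typical for $xy$ has rung. By (3), each edge has at least $0.96n-2$ such triangles, and they are determined by time $0.2$. Two distinct edges lie in at most one common triangle, so together they have at least $1.92n-5$ such triangles.

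By (1), applied to the interval $(0.2,1.8]$, two given edges are both alive at time $1.8$ with probability at most
$$
n^{-1.6(1.92n-5)/n}=n^{-3.072+8/n}=o(n^{-3}).
$$
There are fewer than $n^3$ pairs of edges that share a vertex, so the claim follows.

**Step 5.** *A.a.s. some edge is still uncovered at time $1.8$.*

This is the usual second-moment calculation. Let $U$ be the number of uncovered edges, and put $q=n^{-1.8/n}$, so that $q\to1$. Then $\mathbb EU=\binom n2q^{n-2}\sim n^{0.2}/2$. Two distinct edges lie in at most one common triangle, so $\mathbb EU^2\le\mathbb EU+(\mathbb EU)^2/q$. By Chebyshev's inequality,
$$
\Pr[U=0]\le\frac1{\mathbb EU}+\frac1q-1\longrightarrow0 .
$$

**Conclusion.** Let $s^*$ be the first time at which every edge is covered. At any earlier time some edge $xy$ is uncovered. That edge occurs in no boundary, so $[xyz]\ne0$ for $z\ne x,y$. Hence $H(s)\ne0$ for all $s<s^*$.

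By Step 5, a.a.s. $s^*>1.8$, and then by Step 4 no two edges alive at time $s^*$ share a vertex. Suppose that an edge $xy$ is alive at time $s^*$. It lies in some added triangle $xyz$, and the edges $yz$ and $zx$ are not alive. Then (4) gives $\varphi(xy)=[xyz]=0$, a contradiction.

So $\varphi$ vanishes identically at time $s^*$. By (4), so does every generator $[xyz]$. Therefore $H(s^*)=0$. $\square$

## 4. All dimensions: proof of Theorem 2

Steps 1 and 2 now become an induction with $d$ rounds.

Give each $d$-face a Poisson clock of rate $(\ln n)/n$, and let $H(s)$ be the $(d-1)$-st integral homology group at time $s$. For $t\in[n]^{d+1}$, let $[t]$ be the class of the boundary of the oriented simplex $t$, with $[t]=0$ if $t$ has a repeated entry. These classes are alternating in the entries of $t$, and they generate $H(s)$.

We write concatenation of tuples as juxtaposition, and $t^{i\to w}$ for the tuple $t$ with its $i$-th entry replaced by $w$. The identity $\partial\partial(wt)=0$ gives
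$$
[t]=\sum_{i=1}^{d+1}[t^{i\to w}].\tag{5}
$$

Fix $c>(d+1)/2$. Given $\varepsilon>0$, define $\delta_0=0$ and $\delta_{j+1}=(j+1)(\delta_j+\varepsilon)$. Choose constants $\varepsilon,\eta>0$ so small that
$$
(d+1)\delta_d<1\qquad\text{and}\qquad2(1-\delta_d)(c-d\eta)>d+1.\tag{6}
$$

**Claim.** *For each $j=0,\dots,d$, a.a.s. the following holds at time $j\eta$. For every $\rho\in[n]^j$ there is a vertex $w$ such that*
$$
[\rho\tau]=\sum_{i=1}^{d+1-j}[\rho\,\tau^{i\to w}]\tag{7}
$$
*for all but at most a $\delta_j$-fraction of the tuples $\tau\in[n]^{d+1-j}$.*

*Proof.* For $j=0$ this is (5). Suppose that it holds for some $j<d$, and condition on the process up to time $j\eta$.

Fix $\rho\in[n]^j$ with distinct entries, together with its vertex $w$. Let $T$ be the set of $d$-faces that can be written as $\rho\tau$ with $\tau$ satisfying (7). Then $|T|=\Theta(n^{d+1-j})$. By (7), the class of each face in $T$ is a signed sum of at most $d+1$ of the $k=n^{d-j}$ elements $[\rho\,\nu\,w]$, $\nu\in[n]^{d-j}$.

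Apply Lemma 3 in $H(j\eta)$, with $R$ the set of faces of $T$ that ring in $(j\eta,(j+1)\eta]$. Since $p|T|=\Theta(k\ln n)$ and $k\ge n$, the failure probability is $\exp(-\Omega(n\ln n))$. Take a union bound over $\rho$. Then a.a.s., at time $(j+1)\eta$, every $\rho\in[n]^j$ satisfies
$$
[\rho\tau]=0\quad\text{for all but at most a $(\delta_j+\varepsilon)$-fraction of }\tau\in[n]^{d+1-j}.\tag{8}
$$
(If $\rho$ has a repeated entry, (8) is trivial.)

Now let $\rho\in[n]^{j+1}$. For $w\in[n]$ and $\tau\in[n]^{d-j}$, identity (5) shows that the two sides of (7), with $j+1$ in place of $j$, differ by
$$
\sum_{i=1}^{j+1}[\rho^{i\to w}\,\tau].
$$
Each term has the form $\pm[\rho'w\tau]$ for a fixed $\rho'\in[n]^j$. By (8), it is zero for all but at most a $(\delta_j+\varepsilon)$-fraction of the pairs $(w,\tau)$. So the sum is zero for all but at most a $\delta_{j+1}$-fraction of these pairs. Averaging over $w$ proves the claim for $j+1$. $\square$

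**Majority classes.** Fix an ordering of each $(d-1)$-face $\sigma$. The case $j=d$ of the claim gives an element $\varphi(\sigma)\in H(d\eta)$ such that $[\sigma z]=\varphi(\sigma)$ for all but at most $\delta_dn$ vertices $z$. Call the vertices satisfying this equation in $H(d\eta)$ *typical* for $\sigma$.

By (6), for every $d$-face $t$ some $w$ is typical for all $d+1$ facets of $t$. Then (5) gives
$$
[t]=\sum_{\sigma\text{ a facet of }t}\pm\varphi(\sigma).\tag{9}
$$

Call $\sigma$ *alive* while $\varphi(\sigma)\ne0$. As in Step 4, two given $(d-1)$-faces are both alive at time $c$ with probability at most
$$
n^{-(c-d\eta)\,(2(1-\delta_d)n-2d-1)/n},
$$
which is $o(n^{-d-1})$ by (6). Hence a.a.s. no $d$-face, added or not, has two alive facets at time $c$. By (9), an added $d$-face cannot have exactly one alive facet. So from time $c$ onwards no covered face is alive. Using (9) again, we conclude that a.a.s.
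$$
\text{for all }s\ge c,\quad H(s)\text{ is generated by }\{\varphi(\sigma):\sigma\text{ is uncovered at time }s\}.
$$

**These generators form a basis.** If $\sigma$ is uncovered at time $s$, then taking the coefficient of $\sigma$ in a cycle defines a homomorphism $\lambda_\sigma:H(s)\to\mathbb Z$. For any $(d-1)$-face $\sigma'$, write $\varphi(\sigma')=[\sigma'z]$ with $z\notin\sigma\cup\sigma'$ typical for $\sigma'$. Every facet of $\sigma'z$ other than $\sigma'$ contains $z$. So $\lambda_\sigma(\varphi(\sigma'))$ equals $\pm1$ if $\sigma'=\sigma$, and $0$ otherwise.

Thus a.a.s., for all $s\ge c$ simultaneously, $H(s)$ is free of rank equal to the number of uncovered $(d-1)$-faces.

**Proof of (b).** The case $p=1$ is trivial. Otherwise $Y_d(n,p)$ is distributed as the complex at the time $s$ defined by $p=1-n^{-s/n}$. Since $c\ln n/n\le p\le s\ln n/n$, we have $s\ge c$.

**Proof of (a).** Take $(d+1)/2<c<d$. The expected number of uncovered $(d-1)$-faces at time $c$ is $\Theta(n^{d-c})$, and two distinct $(d-1)$-faces lie in at most one common $d$-face. The calculation of Step 5 therefore shows that a.a.s. some $(d-1)$-face is uncovered at time $c$. So $H(s)\neq0$ for $s\le c$, and for $s\ge c$ the group $H(s)$ vanishes exactly when every $(d-1)$-face is covered. $\square$
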